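# The Ramsey and ineffability hierarchies up to the next admissible ordinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cody determined the stage at which the iterates of the Ramsey operator on two indescribability ideals become equal. His theorem concerns indices below $\kappa$, and later work reaches $\kappa^+$. We extend it to all indices below the height $\theta$ of the next admissible set above $V_{\kappa+1}$. This range is optimal, because the Ramsey and ineffability hierarchies, when they remain proper, have length exactly $\theta$. We also decide every containment between the ideals of these hierarchies.

## 1. Introduction

Let $\mathcal I$ be Baumgartner's ineffability operator, let $\mathcal R$ be Feng's Ramsey operator, and let $\mathcal O$ stand for either. Write $\Pi^1_\beta$ for the $\Pi^1_\beta$-indescribability ideal on $\kappa$, with $\Pi^1_{-1}=[\kappa]^{<\kappa}$ and $\Pi^1_0=\mathrm{NS}_\kappa$. Put $\Pi^1_{<\varepsilon}=\bigcup_{-1\le\beta<\varepsilon}\Pi^1_\beta$. Throughout, $\kappa$ is weakly compact.

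### Previous results

Baumgartner [B2] and Feng [F] showed that their hierarchies of iterates increase strictly for $\kappa^+$ steps, as long as the ideals are proper. For cardinality reasons they stop before $(2^\kappa)^+$.

Using Bagaria's transfinite indescribability [Ba], Cody [C1, Theorem 1.2] proved the following. If $\beta_0<\beta_1<\kappa$ and $\sigma$ is the order type of $[\beta_0,\beta_1)$, then the least $\alpha$ with $\mathcal R^\alpha(\Pi^1_{\beta_0})=\mathcal R^\alpha(\Pi^1_{\beta_1})$ is $\sigma\cdot\omega$, provided the ideals are proper.

Cody [C2] later defined $\Pi^1_\beta$ for $\beta<\kappa^+$. Cody and Holy [CH] extended the analysis of [C1] to this range and to both operators. Cody, Lambie-Hanson and Zhang [CLZ, §4] answered questions from [CH] comparing Ramseyness with indescribability. These methods use canonical functions and stop at $\kappa^+$, which is also the range of the recent paper [BC].

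### New results

Let $\theta$ be the height of the least admissible set having $V_{\kappa+1}$ as an element. Then $\kappa^+<\theta<(2^\kappa)^+$, and $\theta$ is closed under ordinal addition, multiplication and exponentiation. Definition 4 gives ideals $\Pi^1_\beta$ for all $\beta<\theta$. By Proposition 14 they are the usual ones when $\beta<\kappa^+$.

**Theorem A.** *Let $-1\le\beta_0<\beta_1<\theta$, and let $\sigma$ be the order type of $[\beta_0,\beta_1)$. If $\mathcal O^\alpha(\Pi^1_{\beta_0})$ is proper, then*
$$\mathcal O^\alpha(\Pi^1_{\beta_0})=\mathcal O^\alpha(\Pi^1_{\beta_1})\iff\alpha\ge\sigma\cdot\omega .$$

**Theorem B.** *Let $-1\le\beta<\theta$.*

1. *$\mathcal O^{\theta+1}(\Pi^1_\beta)=\mathcal O^\theta(\Pi^1_\beta)$. If this ideal is proper, then $\langle\mathcal O^\alpha(\Pi^1_\beta):\alpha\le\theta\rangle$ is strictly increasing.*
2. *For any ideal $I\supseteq\Pi^1_\beta$, the equation $\mathcal O^\alpha(I)=\mathcal O^\alpha(\Pi^1_\beta)$ either holds at $\alpha=\theta$ or holds for no $\alpha$.*

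Thus Feng's hierarchy at a completely Ramsey cardinal, and Baumgartner's at a completely ineffable cardinal, have length exactly $\theta$. Part 2 shows that the range in Theorem A is optimal. If $\beta_0<\theta\le\beta_1$, then $\sigma\cdot\omega>\theta$, so this is not the first stage of equality for any choice of an ideal $\Pi^1_{\beta_1}\supseteq\Pi^1_{\beta_0}$.

Behind these results is a complete classification. Put $e(\beta)=\beta$ if $\beta$ is a limit ordinal of cofinality greater than $\kappa$, and $e(\beta)=\beta+1$ otherwise. Define
$$d(\alpha,\beta)=e(\beta)+2\cdot\alpha .$$
Recall that $2\cdot(\lambda+n)=\lambda+2n$ for limit $\lambda$.

**Theorem C.** *Let $\alpha,\alpha'<\theta$ and $-1\le\beta,\beta'<\theta$. In each clause, assume that the right-hand ideal is proper.*

1. *$\mathcal O^\alpha(\Pi^1_\beta)\subseteq\mathcal O^{\alpha'}(\Pi^1_{\beta'})$ if and only if $\alpha\le\alpha'$ and $d(\alpha,\beta)\le d(\alpha',\beta')$.*
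2. *For $\alpha'\ge1$, $\mathcal I^\alpha(\Pi^1_\beta)\subseteq\mathcal R^{\alpha'}(\Pi^1_{\beta'})$ if and only if $d(\alpha,\beta)\le d(\alpha',\beta')$.*
3. *For $\alpha\ge1$, $\mathcal R^\alpha(\Pi^1_\beta)\not\subseteq\mathcal I^{\alpha'}(\Pi^1_{\beta'})$.*

All these ideals are proper if $\kappa$ is completely Ramsey, for instance if it is measurable.

Below $\kappa^+$, Theorem A and many instances of C(1) are contained in, or follow from, [C1, CH, CLZ]. To my knowledge, the extension to $\theta$, the exact length in Theorem B, and the full classification are new. The method is to replace canonical functions by ranks in a universal positive induction.

## 2. Conventions

Let $D$ be the set of inaccessibles below $\kappa$. The letter $\delta$ ranges over $D\cup\{\kappa\}$. Write $X{\restriction}\gamma=X\cap V_\gamma$. A sequence of at most $\delta$ subsets $X_i$ of $V_\delta$ is coded by $X=\{(i,x):x\in X_i\}$, and we write $(X)_i=X_i$. This coding commutes with restriction to inaccessibles.

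Ideals contain all bounded sets and may be improper. "For $I$-almost all $\delta$" means that the set of exceptions in $D$ belongs to $I$.

An *$\mathcal R$-test* on $\delta$ assigns a set $t(a)\subseteq\min a$ to each nonempty finite $a\subseteq\delta$. An *$\mathcal I$-test*, or *list*, does this for singletons only. A set $H$ is *homogeneous* if $t(a)=t(b)\cap\min a$ whenever $a,b\subseteq H$ are in the domain of $t$, have the same size, and satisfy $\min a\le\min b$.

For $I\subseteq P(\delta)$, let $X\in\mathcal O(I)$ if and only if there is an $\mathcal O$-test for which every homogeneous subset of $X$ lies in $I$. For ideals, this definition of $\mathcal R$ is equivalent to the one by regressive functions [F, Theorem 2.3; C1, Proposition 2.8]. Iterates take unions at limits, and $\mathcal O^\infty(I)$ is the union of all iterates.

The operators are monotone, send ideals to ideals, and satisfy $\mathcal I(I)\subseteq\mathcal R(I)$ and $\mathcal O(\emptyset)=\emptyset$. If $I$ is closed under subsets, then so is $\mathcal O(I)$, and $I\subseteq\mathcal O(I)$.

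There is a bijection $V_\kappa\to\kappa$ mapping each $V_\delta$ onto $\delta$. So on subsets of $D$ we may allow tests with $t(a)\subseteq V_{\min a}$, and we may merge finitely many tests into one.

We use the following classical facts [K, §6; B1, §7]. The ideals $\Pi^1_n$ increase with $n<\omega$, and $\kappa\setminus D\in\Pi^1_1$. There are universal $\Pi^1_n$ formulas for $n\ge1$. Finally,
$$\Pi^1_{n+2}\subseteq\mathcal I(\Pi^1_n)\qquad(-1\le n<\omega).\tag{1}$$

A *local property* $P$ assigns to each $\delta$ a relation on $V_{\delta+1}$. For subsets $\vec X$ of $V_\kappa$, we say that $P(\vec X)$ *holds at $\delta$* if that relation holds of $\vec X{\restriction}\delta$. The property *reflects on $G$ modulo $I$* if, whenever $P(\vec X)$ holds at $\kappa$, the set of $\delta\in G\cap D$ at which it fails is in $I$. We omit "on $G$" when $G=D$.

**Lemma 1** (Baumgartner's argument). *If $P$ reflects on $G$ modulo $I$, then so does $\exists Y\,P$, and $\forall Y\,P$ reflects on $G$ modulo $\mathcal I(I)$.*

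*Proof.* For $\exists$, fix a witness at $\kappa$. Now suppose $\forall Y\,P(\vec X,Y)$ holds at $\kappa$. At each $\delta\in G\cap D$ where it fails, choose a counterexample $Y_\delta$. Let $H$ be homogeneous for this list, and put $Y=\bigcup_{\delta\in H}Y_\delta$. Then $P(\vec X,Y)$ holds at $\kappa$ and fails throughout $H$, so $H\in I$. ∎

## 3. Positive inductions

Let $\mathcal L$ be the second-order language of set theory, interpreted in $(V_\delta,V_{\delta+1})$. A *positive formula* is built from $\mathcal L$-literals and atoms $R(\vec Y)$ using $\wedge$, $\vee$ and quantifiers of both sorts. An *induction* is a positive formula $\Phi(\vec X,R)$ in which the arity of $R$ is the length of $\vec X$. Its stages at $\delta$ are
$$\Phi^\delta_0=\emptyset,\qquad \Phi^\delta_{\xi+1}=\{\vec X:\Phi(\vec X,\Phi^\delta_\xi)\},$$
with unions at limits. We often omit the superscript. Parameters are treated as extra arguments. Finitely many simultaneous inductions can be merged into one by tagging, without changing their stages.

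Let $\theta_\delta$ be the supremum of the closure ordinals of all inductions at $\delta$. The structure $(V_{\delta+1},\in)$ has a definable coding of finite sequences. So by the Barwise–Gandy–Moschovakis theorem [BGM; M, Chapter 9], $\theta_\delta$ is the height of the least admissible set having $V_{\delta+1}$ as an element. In particular $\theta_\kappa=\theta$.

### A universal induction

A *node* is a triple $\langle\Phi,\psi,s\rangle$, coded as a subset of $V_\delta$, where $\Phi$ is an induction, $\psi$ is positive in the same $R$, and $s$ assigns values to the free variables of $\psi$. Its *children* are as follows:

- For a conjunction or disjunction, they are the nodes of the two components.
- For a quantified formula, they are the nodes of all its instances.
- For $R(\vec Y)$, the only child is $\langle\Phi,\Phi,s(\vec Y)\rangle$.
- An $\mathcal L$-literal has no children.

Write $q\lhd p$ if $q$ is a child of $p$. A node is *universal* if $\psi$ is a conjunction, a universal quantification or a true $\mathcal L$-literal. Otherwise it is *existential*. These notions are first-order over $(V_\delta,\in,p,q)$.

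Let $W(p,R)$ say that $p$ is either a universal node with all children in $R$, or an existential node with some child in $R$.

**Lemma 2.** *For limit $\lambda$, $\langle\Phi,\psi,s\rangle\in W_\lambda$ if and only if $\psi(s,\Phi_\xi)$ holds for some $\xi<\lambda$.*

*Proof.* By induction on $\xi$ and positivity, $\langle\Phi,\psi,s\rangle\in W_{\xi+1}$ implies $\psi(s,\Phi_\xi)$.

Conversely, let $\ell(\psi)$ be the length of $\psi$. Suppose $\langle\Phi,\Phi,\vec X\rangle\in W_\eta$ for all $\vec X\in\Phi_\xi$. By induction on $\psi$, $\psi(s,\Phi_\xi)$ implies $\langle\Phi,\psi,s\rangle\in W_{\eta+\ell(\psi)}$. By induction on $\xi$, we may therefore take $\eta=\ell(\Phi)\cdot\xi$. This is below $\lambda$ when $\xi$ is. ∎

The *rank* $|p|_\delta$ is the least $\xi$ with $p{\restriction}\delta\in W^\delta_{\xi+1}$, or $\infty$ if there is none. Write $|p|=|p|_\kappa$. The ordinal ranks at $\delta$ form an ordinal $\rho\le\theta_\delta$. Lemma 2 gives $\theta_\delta\le\rho+\omega$, so $\rho=\theta_\delta$ by closure under addition.

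### Formulas

A *basic formula* is an expression $[\psi,\Phi]$, with $\psi,\Phi$ as above. For limit $\lambda$, it is *true of $s$ at $(\delta,\lambda)$* if $\psi(s,\Phi^\delta_\xi)$ holds for some $\xi<\lambda$. Let $w(p)$ be the basic formula $[R(p),W]$, which says $|p|_\delta<\lambda$.

By Lemma 2, every basic formula is equivalent to $w(\langle\Phi,\psi,s\rangle)$. Hence, up to equivalence at all pairs $(\delta,\lambda)$, basic formulas are closed under $\wedge$, $\vee$, $\exists$ and substitution of $\mathcal L$-definable functions. They include all $\mathcal L$-formulas.

A *formula* is built from basic ones by connectives and quantifiers. For $n\ge1$, a $\Pi_n$ formula has $n$ alternating blocks of second-order quantifiers, starting with $\forall$, followed by a Boolean combination of basic formulas. The $\Sigma_n$ formulas are defined dually, and $\Sigma_0$ means basic. First-order quantifiers can be treated as second-order ones, so every formula is equivalent to a $\Pi_n$ formula for some $n$.

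We also allow $\lambda=0$. In that case "basic" means first-order, so $\Pi_n$ means $\Pi^1_n$.

The next lemma is Moschovakis's stage comparison argument [M, §2A], keeping track of stages.

**Lemma 3.**

(a) *There is a basic formula $p\prec q$ which, at $(\delta,\lambda)$ with $\lambda$ a limit, says $|p|_\delta<\min(\lambda,|q|_\delta)$.*

(b) *There is an induction $C$ such that every formula $\varphi(\vec X)$ has an associated positive formula $\varphi^*(c,\vec X,R)$ with the following property. For all $\delta$ and $\xi$, $\varphi^*(c,\vec X,C^\delta_\xi)$ holds if and only if $|c|_\delta$ is a limit ordinal below $\xi$ and $\varphi(\vec X)$ is true at $(\delta,|c|_\delta)$.*

*Proof.* Work at a fixed $\delta$. The formulas
$$L(p,q,R):\quad R(p,p)\wedge\neg W(q,\{q':\neg R(p,q')\}),$$
$$C(p,q,R):\quad W(p,\{p':L(p',q,R)\})$$
are positive in $R$. Let $S_\xi=\{(p,q):|p|_\delta<\xi,\ |p|_\delta\le|q|_\delta\}$. Then $L(p,q,S_\xi)$ says $|p|_\delta<\min(\xi,|q|_\delta)$, and hence $C(p,q,S_\xi)$ says $|p|_\delta\le\min(\xi,|q|_\delta)$. By induction $C_\xi=S_\xi$. So $[L,C]$ gives (a).

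For (b), write $\varphi$ in negation normal form with atoms $w(p)$. Replace each unnegated $w(p)$ by $L(p,c,R)$ and each $\neg w(p)$ by $R(c,p)$. Then conjoin
$$R(c,c)\wedge\exists p\,L(p,c,R)\wedge\forall p\,\big(R(c,p)\vee\exists q\,(L(p,q,R)\wedge L(q,c,R))\big).$$
For $R=S_\xi$, this last formula says that $|c|_\delta$ is a limit ordinal below $\xi$. ∎

## 4. Indescribability below $\theta$

**Definition 4.** For finite $\beta$, the ideal $\Pi^1_\beta$ has its usual meaning. Let $\lambda<\theta$ be a limit ordinal.

- $\Pi^1_\lambda$ is the least normal ideal containing $\Pi^1_{<\lambda}$.
- For $1\le n<\omega$, a set $X\subseteq\kappa$ is in $\Pi^1_{\lambda+n}$ if there are a $\Pi_n$ formula $\varphi$ and $A\subseteq V_\kappa$ such that $\varphi(A)$ is true at $(\kappa,\lambda)$, but $\varphi(A{\restriction}\delta)$ is false at $(\delta,\mu)$ for every $\delta\in X\cap D$ and every limit $\mu$.

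The definition involves no choices. To work with it, fix for each limit $\lambda<\theta$ a node $c_\lambda$ of rank $\lambda$, and put
$$G_\lambda=\{\delta:|c_\lambda|_\delta\text{ is a limit ordinal}\},\qquad
h_\lambda(\delta)=\begin{cases}|c_\lambda|_\delta&\text{if }\delta\in G_\lambda,\\ \theta_\delta&\text{otherwise.}\end{cases}$$
Let $G_0=D\cup\{\kappa\}$, $h_0=0$ and $h_{\lambda+n}=h_\lambda+n$. A formula *read at level $\lambda$* is the local property obtained by evaluating it at each $(\delta,h_\lambda(\delta))$. Sentences may have subsets of $V_\kappa$ as parameters.

A node of limit rank $\mu$ is universal, and the ranks of its children form a cofinal subset of $\mu$. Consequently "$|c|_\delta=\mu$" is expressed at $(\delta,\mu)$ by the $\Pi_1$ formula
$$c\text{ is universal}\ \wedge\ \neg w(c)\ \wedge\ \forall q\,(q\lhd c\to w(q)).\tag{2}$$

**Lemma 5.** *Let $\lambda<\theta$ be zero or a limit, let $n\ge1$, and read formulas at level $\lambda$.*

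(a) *$X\in\Pi^1_{\lambda+n}$ if and only if some $\Pi_n$ sentence holds at $\kappa$ and fails throughout $X\cap G_\lambda$. Hence $\Pi^1_{\lambda+n}$ is an ideal, contains $\kappa\setminus G_\lambda$, and increases with $n$. All $\Pi_n$ and $\Sigma_{n+1}$ formulas reflect modulo this ideal.*

(b) *If $\lambda>0$, every $\Pi_n$ sentence is equivalent throughout $G_\lambda$ to a sentence $\forall Z_1\exists Z_2\cdots Z_n\,P$, where $P$ is basic for odd $n$ and the negation of a basic formula for even $n$.*

(c) *There is a $\Pi_n$ formula $u_n$ such that every $\Pi_n$ sentence is equivalent throughout $G_\lambda$ to $u_n(B)$ for some $B\subseteq V_\kappa$.*

*Proof.* For $\lambda=0$, (a) and (c) are classical. Let $\lambda>0$.

(a) The forward implication is immediate. For the converse, conjoin (2) with $c=c_\lambda$. The remaining statements follow from closure of $\Pi_n$ under conjunction and from Lemma 1.

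(b) On $G_\lambda$, the formula $\neg w(p)$ is equivalent to $\forall q\,(q\lhd c_\lambda\to q\prec p)$. So every Boolean combination of basic formulas is equivalent there to some $\forall\vec q\,P$ with $P$ basic, and dually to some $\exists\vec q\,\neg P'$ with $P'$ basic. Absorb the new quantifiers into the innermost block, and contract each block by coding.

(c) In (b), write the basic formula as $w(\langle\Phi,\psi,(A,\vec Z)\rangle)$, and take $B=\langle\Phi,\psi,A\rangle$. ∎

If $I\supseteq\mathrm{NS}_\kappa$ is an ideal, then by the usual pairing argument the least normal ideal containing $I$ consists of the sets covered by some $\{0\}\cup\nabla_{i<\kappa}X_i$ with all $X_i\in I$. Here $\nabla$ denotes diagonal union.

**Lemma 6.** *Let $\lambda<\theta$ be a limit.*

(a) *The ideals $\Pi^1_\beta$, for $\beta<\lambda+\omega$, increase with $\beta$.*

(b) *For each $X\in\Pi^1_{<\lambda}$ there is $p$ with $|p|<\lambda$ and $|p|_\delta=\infty$ for all $\delta\in X\cap D$.*

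(c) *If $|p|=\xi<\min(\lambda,|q|)$, then for $\Pi^1_{<\lambda}$-almost all $\delta$,*
$$|p|_\delta=h_\xi(\delta)<\min(h_\lambda(\delta),|q|_\delta).$$

*Proof.* By induction on $\lambda$, we may assume that the ideals with index below $\lambda$ increase.

(b) We have $X\in\Pi^1_{\mu+n}$, where $\mu<\lambda$ is zero or a limit and $n\ge1$. Let $\varphi(A)$ witness this as in Definition 4. If $\mu=0$, take $p=\langle C,\varphi,A\rangle$. Otherwise take $p=\langle C,\exists c\,\varphi^*,A\rangle$. Lemmas 2 and 3 give the conclusion, with $c_\mu$ as the witness at $\kappa$.

(a) It remains to prove $\Pi^1_\lambda\subseteq\Pi^1_{\lambda+1}$. Given $X_i\in\Pi^1_{<\lambda}$ for $i<\kappa$, choose $p_i$ for $X_i$ by (b). The $\Pi_1$ sentence $\forall i\,w(p_i)$ shows that $\nabla_iX_i\in\Pi^1_{\lambda+1}$.

(c) Write $\xi=\mu+k$, with $\mu$ zero or a limit. Let $w_0=w$, or let $w_0$ be false if $\mu=0$. Put $w_{j+1}(p)=W(p,w_j)$. Read at level $\mu$, the formula $w_j(p)$ says $|p|_\delta<h_\mu(\delta)+j$. By Lemma 5(a), the true sentence
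$$w_{k+1}(p)\wedge\neg w_k(p)\wedge\neg w_{k+1}(q)$$
reflects modulo some $\Pi^1_{\mu+n}$. So $|p|_\delta=h_\xi(\delta)<|q|_\delta$ almost everywhere. Apply this also with $q=c_\lambda$. Since ordinal ranks at $\delta$ are below $\theta_\delta$, we get $h_\xi(\delta)<h_\lambda(\delta)$ almost everywhere. ∎

If $\operatorname{cf}\lambda>\kappa$, any $\kappa$ members of $\Pi^1_{<\lambda}$ lie in one normal ideal $\Pi^1_\mu$, with $\mu<\lambda$ a limit. In that case $\Pi^1_\lambda=\Pi^1_{<\lambda}$. Therefore
$$\Pi^1_\beta=\Pi^1_{<e(\beta)}\qquad\text{for all }\beta<\theta.$$
Call $\varepsilon$ *exceptional* if $\varepsilon=\lambda+1$ with $\operatorname{cf}\lambda>\kappa$. No ordinal $d(\alpha,\beta)$ is exceptional.

If $\lambda$ is a limit with $\operatorname{cf}\lambda\le\kappa$, fix nodes $r_j$, for $j<\kappa$, whose ranks form a cofinal subset of $\lambda$. Let $E_\lambda$ be the set of $\delta\in G_\lambda$ for which $\{|r_j|_\delta:j<\delta\}$ is a cofinal subset of $h_\lambda(\delta)$. This condition is expressed by the $\Pi_1$ sentence
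$$\forall j\,w(r_j)\wedge\forall p\,(w(p)\to\exists j\ p\prec r_j).$$
So $\kappa\setminus E_\lambda\in\Pi^1_{\lambda+1}$.

## 5. The indescribability contained in an iterate

**Proposition 7.** *For $\alpha,\beta<\theta$, we have $\Pi^1_{<d(\alpha,\beta)}\subseteq\mathcal O^\alpha(\Pi^1_\beta)$.*

*Proof.* By induction on $\alpha$, it suffices to prove
$$\Pi^1_{\varepsilon+1}\subseteq\mathcal I(\Pi^1_{<\varepsilon})$$
for all non-exceptional $\varepsilon<\theta$. For finite $\varepsilon$ this is (1). Otherwise let $\lambda$ be the limit part of $\varepsilon$, and read formulas at level $\lambda$.

*Case $\varepsilon=\lambda$.* By Lemma 6(c), applied to $|q|$ and to $|q|+1$, the property
$$q\lhd c_\lambda\ \to\ |q|_\delta+1<|c_\lambda|_\delta$$
of $q$ reflects modulo $\Pi^1_{<\lambda}$. So does the statement that $c_\lambda$ is a universal node with a child. By Lemma 1, for $\mathcal I(\Pi^1_{<\lambda})$-almost all $\delta$, the latter statement holds at $\delta$ and the displayed property holds there for every $q$. At such $\delta$, the rank of $c_\lambda$ is a limit ordinal. Thus $\kappa\setminus G_\lambda\in\mathcal I(\Pi^1_{<\lambda})$.

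Basic formulas reflect modulo $\Pi^1_{<\lambda}$ by Lemma 6(c). By Lemmas 5(b) and 1, $\Pi_1$ sentences therefore reflect on $G_\lambda$ modulo $\mathcal I(\Pi^1_{<\lambda})$. Now apply Lemma 5(a).

*Case $\varepsilon=\lambda+1$ with $\operatorname{cf}\lambda\le\kappa$.* Suppose $|p|\ge\lambda$. By Lemma 6(c) and normality, $\Pi^1_\lambda$-almost all $\delta$ satisfy $|r_j|_\delta<|p|_\delta$ for all $j<\delta$. So $\neg w$ reflects on $E_\lambda$ modulo $\Pi^1_\lambda$. By Lemmas 5(b) and 1, $\Pi_2$ sentences reflect on $E_\lambda$ modulo $\mathcal I(\Pi^1_\lambda)$. This ideal contains $\kappa\setminus E_\lambda$ by the first case, so it contains $\Pi^1_{\lambda+2}$.

*Case $\varepsilon=\lambda+n+1$ with $n\ge1$.* By Lemmas 5(a) and 1, $\Pi_{n+2}$ sentences reflect modulo $\mathcal I(\Pi^1_{\lambda+n})$. ∎

For the rest of this section and the next, fix $\beta$ with $-1\le\beta<\theta$. Write $e(\beta)=\mu+m$, where $\mu$ is zero or a limit and $m<\omega$. Put $J_\alpha=\mathcal O^\alpha(\Pi^1_\beta)$.

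**Lemma 8.** *There are sets $U^\gamma\subseteq V_{\gamma+1}$, for $\gamma\le\kappa$, such that the families*
$$N^\delta=\{X\subseteq\delta:\exists B\in U^\delta\ \forall\gamma\in X\ (B{\restriction}\gamma\notin U^\gamma)\}$$
*satisfy $N^\kappa=\Pi^1_\beta$. Moreover, some $\Sigma_m$ formula $\nu_0$ with parameters, read at level $\mu$, defines $N^\delta$ at $\delta=\kappa$ and at $\Pi^1_{\beta+1}$-almost all $\delta$.*

*Proof.* For $\beta=-1$, let $B\in U^\gamma$ mean $B\cap\gamma\ne\emptyset$. For $\beta=0$, let it mean that $\gamma$ is a limit ordinal and $B\cap\gamma$ is unbounded in $\gamma$. Then $N^\delta$ is the bounded or the nonstationary ideal, and these are first-order and $\Sigma^1_1$ respectively.

For $\beta\ge1$, put $U^\gamma=\emptyset$ when $\gamma$ is not inaccessible. The set $\{(\gamma,B):\gamma<\kappa,\ B\in U^\gamma\}$ is a subset of $V_\kappa$. With it as a parameter, the clause "$\forall\gamma\in X\,(B{\restriction}\gamma\notin U^\gamma)$" is first-order. So for definability it suffices to give a $\Sigma_m$ definition of $U^\delta$.

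*Case $\beta=\mu+n$ with $n\ge1$.* Here $m=n+1$. Let $U^\delta$ be defined by $u_n$ for $\delta\in G_\mu$, and be empty otherwise. Apply Lemma 5.

*Case $\beta=\mu$ with $\operatorname{cf}\mu>\kappa$.* Here $m=0$. Let $U^\delta$ be defined by $w$. Lemma 6(b,c) gives $N^\kappa=\Pi^1_{<\mu}=\Pi^1_\mu$.

*Case $\beta=\mu>0$ with $\operatorname{cf}\mu\le\kappa$.* Here $m=1$. Let $U^\delta$ be defined by $\forall i\,w((B)_i)$. Lemma 6(b,c) and the description by diagonal unions give $N^\kappa=\Pi^1_\mu$. On $E_\mu$, the set $U^\delta$ is also defined by the $\Sigma_1$ formula
$$\exists g:\delta\to\delta\ \ \neg\exists i\,\big(r_{g(i)}\prec(B)_i\big).$$
Since $\kappa\setminus E_\mu\in\Pi^1_{\mu+1}$, this suffices. ∎

**Lemma 9.**

(a) *Let $\alpha<\theta$, and write $d(\alpha,\beta)=\lambda+n$ with $\lambda$ zero or a limit. There is a $\Sigma_n$ formula $\nu_\alpha$ with parameters which, read at level $\lambda$, defines $J_\alpha$ at $\kappa$ and defines a subset of $\mathcal O^\infty(N^\delta)$ at $\Pi^1_{\beta+1}$-almost all $\delta$.*

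(b) *$J_{\theta+1}=J_\theta$.*

*Proof.* Lemma 8 covers $\alpha=0$. For the successor step, let $\nu_{\alpha+1}(X)$ say that there is a test such that $\nu_\alpha(H)$ holds for every homogeneous $H\subseteq X$. This adds two quantifier blocks.

For limit stages we use one induction $\Psi$. If $\mu=0$, let $\Psi(X,R)$ be "$\nu_0(X)$ or $X\in\mathcal O(R)$". At $\kappa$ we then have $\Psi_{1+\eta}=J_\eta$ for all $\eta$.

If $\mu>0$, run $\Psi$ simultaneously with $C$, so that
$$\Psi_{\xi+1}=\{X:\nu_0^*(c_\mu,X,C_\xi)\}\cup\mathcal O(\Psi_\xi).$$
At $\kappa$, the first term is empty for $\xi\le\mu$ and equals $J_0$ for $\xi>\mu$. Since $\mathcal O(\emptyset)=\emptyset$, we get $\Psi_{\mu+2+\eta}=J_\eta$ for all $\eta$.

In either case, for limit $\alpha$ we have $d(\alpha,\beta)=\mu+\alpha$ and $\Psi_{\mu+\alpha}=J_\alpha$. So we may take $\nu_\alpha$ to be the basic formula $[R(X),\Psi]$. At any $\delta$ where $\nu_0$ defines $N^\delta$, the first term of the recursion is always empty or equal to $N^\delta$. Hence all stages there are contained in $\mathcal O^\infty(N^\delta)$. This proves (a).

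Every induction at $\kappa$ closes by stage $\theta$, and $\mu+\theta=\theta$. So $J_\theta=\Psi_\theta=\Psi_{\theta+1}=J_{\theta+1}$. ∎

A diagonal argument in the style of Tarski now shows that Proposition 7 is sharp.

**Proposition 10.** *Suppose $J_\alpha$ is proper, $d(\alpha,\beta)<\varepsilon<\theta$, and $\varepsilon$ is not exceptional. Then $\Pi^1_{<\varepsilon}\not\subseteq J_\alpha$.*

*Proof.* Write $d(\alpha,\beta)=\lambda+n$ as above, and let $k=\max(n,1)$. We first show
$$\Pi^1_{\lambda+k}\not\subseteq J_\alpha.\tag{3}$$
Suppose otherwise. Then $\kappa\setminus D\in J_\alpha$, and both $\nu_\alpha$ and $\neg\nu_\alpha$ reflect modulo $J_\alpha$ by Lemma 5(a). Define $X\subseteq D$ by recursion:
$$\delta\in X\iff\nu_\alpha(X\cap\delta)\text{ holds at }\delta.$$
If $X\in J_\alpha$, reflection of $\nu_\alpha(X)$ gives $D\setminus X\in J_\alpha$, contradicting properness. If $X\notin J_\alpha$, reflection of $\neg\nu_\alpha(X)$ gives $X\in J_\alpha$. This proves (3).

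The only remaining case is $n=0$ and $\varepsilon=\lambda+1$. If $\lambda=0$, then $J_\alpha$ is the bounded ideal, which does not contain $\mathrm{NS}_\kappa$.

Otherwise $\operatorname{cf}\lambda\le\kappa$, so $\alpha$ is a limit ordinal of cofinality at most $\kappa$. Let $\{\alpha_i:i<\kappa\}$ be a cofinal subset of $\alpha$. By (3) for $\alpha_i$, choose $X_i\in\Pi^1_{<\lambda}\setminus J_{\alpha_i}$. The set $\nabla_iX_i$ lies in $\Pi^1_\lambda$ and contains each $X_i$ up to a bounded set. So it lies in no $J_{\alpha_i}$, and hence not in $J_\alpha$. ∎

## 6. Indescribability cannot replace an application of the operator

Put $J^\delta_\alpha=\mathcal O^{h_\alpha(\delta)}(N^\delta)$ and $K_\alpha=\mathcal O^\alpha([\kappa]^{<\kappa})$. Note that $J^\delta_{\alpha+1}=\mathcal O(J^\delta_\alpha)$.

Lemma 11 adapts [C1, Lemmas 3.1 and 3.2]. Lemma 12 develops an idea of Baumgartner [B1, Theorem 4.1]. For related results below $\kappa^+$, see [CH, §3] and [CLZ, §4].

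**Lemma 11.** *Let $\alpha<\theta$. If $J_\alpha$ is proper and contains $\kappa\setminus D$, then there is $X\subseteq D$ such that $X\notin J_\alpha$ and $X\cap\delta\in J^\delta_\alpha$ for all $\delta\in X$.*

*Proof.* Let $T_\alpha(X)=\{\delta\in D:X\cap\delta\notin J^\delta_\alpha\}$. We show by induction, for every $\alpha<\theta$, that
$$X\in J_\alpha\ \Longrightarrow\ T_\alpha(X)\in J_\alpha.\tag{4}$$

For $\alpha=0$, let $B$ witness $X\in N^\kappa$. If $B{\restriction}\delta\in U^\delta$, then $B{\restriction}\delta$ witnesses $X\cap\delta\in N^\delta$. So $B$ also witnesses $T_0(X)\in N^\kappa$.

For the successor step, let the test $t$ witness $X\in J_{\alpha+1}$. For each $\delta\in T_{\alpha+1}(X)$, choose a $t$-homogeneous set $H_\delta\subseteq X\cap\delta$ with $H_\delta\notin J^\delta_\alpha$. Suppose $Y\subseteq T_{\alpha+1}(X)$ is homogeneous for the list $\langle H_\delta\rangle$. Then $H=\bigcup_{\delta\in Y}H_\delta$ is $t$-homogeneous, so $H\in J_\alpha$. Also $Y\subseteq T_\alpha(H)$, so $Y\in J_\alpha$. Hence $T_{\alpha+1}(X)\in\mathcal I(J_\alpha)\subseteq J_{\alpha+1}$.

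For limit $\alpha$, choose $\eta<\alpha$ with $X\in J_\eta$. By Lemma 6(c), $h_\eta<h_\alpha$ holds $\Pi^1_{<\alpha}$-almost everywhere. So $T_\alpha(X)\setminus T_\eta(X)\in\Pi^1_{<\alpha}$, and $\Pi^1_{<\alpha}\subseteq J_\alpha$ by Proposition 7. This proves (4).

Now define $X\subseteq D$ recursively by putting $\delta\in X$ exactly when $X\cap\delta\in J^\delta_\alpha$. Then $T_\alpha(X)=D\setminus X$. By (4) and properness, $X\notin J_\alpha$. ∎

Call $X\subseteq D$ *$\alpha$-thin* if there is a list $\langle A_\delta\rangle$ such that, for all $\delta\in X$,
$$X_\delta:=\{\gamma\in X\cap\delta:A_\gamma=A_\delta\cap\gamma\}\in J^\delta_\alpha.$$
Subsets of $\alpha$-thin sets are $\alpha$-thin. The set given by Lemma 11 is $\alpha$-thin.

**Lemma 12.** *For $\alpha<\theta$, every $\alpha$-thin set belongs to $K_{\alpha+1}$.*

*Proof.* We use induction on $\alpha$, with $A_\delta$ and $X_\delta$ as above.

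*Zero.* For $\delta\in X$, let $B_\delta\in U^\delta$ witness $X_\delta\in N^\delta$. Suppose $\gamma<\delta$ in $X$ form a homogeneous pair for the list $\langle(A_\delta,B_\delta)\rangle$. Then $\gamma\in X_\delta$ and $B_\delta{\restriction}\gamma=B_\gamma\in U^\gamma$, a contradiction. So $X\in K_1$.

*Successor.* Let $X$ be $(\alpha+1)$-thin. For $\delta\in X$, let the test $t_\delta$ on $\delta$ witness $X_\delta\in\mathcal O(J^\delta_\alpha)$. It suffices to find a test for which every unbounded homogeneous $H\subseteq X$ is $\alpha$-thin.

If $\mathcal O=\mathcal R$, put $t(\{\delta\})=A_\delta$, and $t(a\cup\{\delta\})=t_\delta(a)$ for nonempty finite $a\subseteq\delta$. For homogeneous $H$ and $\delta\in H$, the set $H\cap\delta$ is a $t_\delta$-homogeneous subset of $X_\delta$. So it lies in $J^\delta_\alpha$, and $H$ is $\alpha$-thin.

If $\mathcal O=\mathcal I$, use the list $\langle(A_\delta,t_\delta)\rangle$. For unbounded homogeneous $H$, the union $t=\bigcup_{\delta\in H}t_\delta$ is a list on $\kappa$. For $\delta\in H$, the set $\{\gamma\in H\cap\delta:t(\gamma)=t(\delta)\cap\gamma\}$ is a $t_\delta$-homogeneous subset of $X_\delta$. So $t$ witnesses that $H$ is $\alpha$-thin.

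*Limit.* Proposition 7 gives $\Pi^1_{<\alpha}\subseteq K_\alpha$ and $\Pi^1_{\alpha+1}\subseteq K_{\alpha+1}$. We may therefore assume $X\subseteq G_\alpha$. For $\delta\in X$, the ranks of the children of $c_\alpha{\restriction}\delta$ are cofinal in $h_\alpha(\delta)$. Choose such a child $q_\delta$ with
$$X_\delta\in\mathcal O^{|q_\delta|_\delta}(N^\delta).$$
Let $H\subseteq X$ be homogeneous for $\langle q_\delta\rangle$, and put $q=\bigcup_{\delta\in H}q_\delta$. We must show $H\in K_\alpha$.

If $q$ is not a child of $c_\alpha$, then this first-order fact fails throughout $H$, so $H\in\Pi^1_1\subseteq K_\alpha$. Otherwise $\xi=|q|<\alpha$. The set $H'=\{\delta\in H:|q|_\delta=h_\xi(\delta)\}$ is $\xi$-thin, so it lies in $K_{\xi+1}\subseteq K_\alpha$. By Lemma 6(c), $H\setminus H'\in\Pi^1_{<\alpha}\subseteq K_\alpha$. ∎

The last lemma compares the two operators.

**Lemma 13.** *Suppose $X\subseteq D$ and $X\cap\delta\in\mathcal I^\infty(N^\delta)$ for all $\delta\in X$. Then $X\in\mathcal R([\kappa]^{<\kappa})$.*

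*Proof.* The *order* at $\delta$ of a set $Y\in\mathcal I^\infty(N^\delta)$ is the least $\eta$ with $Y\in\mathcal I^\eta(N^\delta)$. It is zero or a successor.

For nonempty finite $a\subseteq X$ with $\delta=\min a$, we define a set $X_a\subseteq X\cap\delta$, a list $L_a$ on $\delta$, and a set $B_a\subseteq V_\delta$. The definition is by recursion on the size of $a$, starting from $X_{\{\delta\}}=X\cap\delta$. The order of $X_a$ is always computed at $\min a$.

- If $X_a$ has positive order, choose $L_a$ so that all $L_a$-homogeneous subsets of $X_a$ have smaller order, and put $B_a=\emptyset$.
- If $X_a$ has order zero, let $B_a$ witness $X_a\in N^\delta$, and let $L_a$ be arbitrary.

If $a$ has at least two elements, write $a^-=a\setminus\{\max a\}$ and $a^+=a\setminus\{\min a\}$, and put
$$X_a=\{\gamma\in X_{a^-}:L_{a^-}(\gamma)=L_{a^+}(\delta)\cap\gamma\}.$$
This set is homogeneous for $L_{a^-}$. So its order is smaller than that of $X_{a^-}$, unless the latter is zero.

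Let the test $t(a)$ record whether $X_a$ has order zero, the set $B_a$, and the set $L_{a^+}(\min a)$ when $a$ has at least two elements. We claim that no infinite subset of $X$ is homogeneous.

Suppose $\delta_0<\delta_1<\cdots$ form such a set. Put $a_n=\{\delta_1,\dots,\delta_n\}$ and $b_n=\{\delta_0,\dots,\delta_{n-1}\}$ for $n\ge1$. Comparing $t(b_{n+1})$ with $t(a_{n+1})$ gives
$$L_{a_n}(\delta_0)=L_{a_{n+1}^+}(\delta_1)\cap\delta_0.$$
By induction, $\delta_0\in X_{a_n}$ for all $n$. Orders cannot decrease forever, so some $X_{a_n}$ has order zero. By homogeneity, $X_{b_n}$ also has order zero, and $B_{a_n}{\restriction}\delta_0=B_{b_n}\in U^{\delta_0}$. This contradicts the choice of $B_{a_n}$. ∎

## 7. Proofs of the theorems

**Proof of Theorem C.** Write $d=d(\alpha,\beta)$ and $d'=d(\alpha',\beta')$. Let $J$ and $J'$ be the left-hand and right-hand ideals.

*Necessity.* Suppose $J\subseteq J'$. Then $\Pi^1_{<d}\subseteq J'$ by Proposition 7, so $d\le d'$ by Proposition 10.

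If also $\alpha\ge1$, then $\kappa\setminus D\in J'$ by (1). Apply Lemma 11 to $J'$, obtaining a set $X\notin J'$. In clause 1, Lemma 12 gives $X\in K_{\alpha'+1}$. If $\alpha>\alpha'$, then $K_{\alpha'+1}\subseteq J$, a contradiction. In clause 3, Lemma 13 gives $X\in\mathcal R([\kappa]^{<\kappa})\subseteq J$, again a contradiction. This proves clause 3 and necessity in clauses 1 and 2.

*Sufficiency in clause 1.* Properness is not needed here. We use induction on $\alpha$, simultaneously for all $\alpha'$. If $\alpha=0$, then $J=\Pi^1_{<d}\subseteq\Pi^1_{<d'}\subseteq J'$. If $\alpha$ is a limit, take the union of the earlier inclusions.

Let $\alpha=\eta+1$. If $\alpha'$ is a limit, then $\alpha<\alpha'$ and $d<d'$, since $\alpha$ and $d$ are successors. By continuity, we may replace $\alpha'$ by a smaller successor ordinal that still satisfies both hypotheses. So assume $\alpha'=\eta'+1$. Then $\eta\le\eta'$ and $d(\eta,\beta)\le d(\eta',\beta')$. Apply $\mathcal O$ to the inclusion given by the induction hypothesis.

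*Sufficiency in clause 2.* We have $\Pi^1_{<d}\subseteq J'$. Let $X\in\mathcal I^\alpha(\Pi^1_\beta)$. Decreasing $\alpha$, we may assume that it is not a limit. If $\alpha=0$, then $X\in\Pi^1_{<d}$.

Otherwise $d=\lambda+n$, with $\lambda$ zero or a limit and $n\ge2$, and $\beta+1<d$. The $\Sigma_n$ formula $\nu_\alpha$ of Lemma 9, taken for $\mathcal I$, reflects modulo $\Pi^1_{\lambda+n-1}=\Pi^1_{<d}$. So the set
$$X'=\{\delta\in X\cap D:X\cap\delta\in\mathcal I^\infty(N^\delta)\}$$
satisfies $X\setminus X'\in\Pi^1_{<d}\subseteq J'$. By Lemma 13, $X'\in\mathcal R([\kappa]^{<\kappa})\subseteq J'$. ∎

**Proof of Theorem A.** We have $e(\beta_0)<e(\beta_1)$, so $d(\alpha,\beta_0)<d(\alpha,\beta_1)$ for finite $\alpha$.

For infinite $\alpha$, we have $d(\alpha,\beta)=(1+\beta)+2\cdot\alpha$, where $1+(-1)=0$. Also $1+\beta_1=(1+\beta_0)+\sigma$. Therefore
$$d(\alpha,\beta_1)\le d(\alpha,\beta_0)\iff\sigma+2\cdot\alpha=2\cdot\alpha\iff2\cdot\alpha\ge\sigma\cdot\omega\iff\alpha\ge\sigma\cdot\omega.$$
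Theorem C(1) now gives the result for $\alpha<\theta$. Since $\sigma\cdot\omega<\theta$ and equality persists under iteration, it holds for all $\alpha$. ∎

**Proof of Theorem B.** Part 1 follows from Lemma 9(b) and Theorem C(1).

For part 2, let $J=\mathcal O^\theta(\Pi^1_\beta)$, so that $\mathcal O(J)=J$. If $\mathcal O^\alpha(I)=\mathcal O^\alpha(\Pi^1_\beta)$ for some $\alpha$, then $I\subseteq J$. Hence $J\subseteq\mathcal O^\theta(I)\subseteq\mathcal O^\theta(J)=J$. ∎

## 8. Agreement with the earlier ideals

We recall the definitions of Bagaria and Cody, in the form with parameters given in [CH, §2]. A $\Pi^1_{\xi+1}$ formula is a block of universal second-order quantifiers followed by a $\Sigma^1_\xi$ formula. For limit $\lambda<\kappa^+$, a $\Pi^1_\lambda$ formula is a conjunction $\bigwedge_{\zeta<\lambda}\varphi_\zeta$, where $\varphi_\zeta$ is $\Pi^1_\zeta$, with finitely many second-order parameters and free variables. The $\Sigma$ classes are dual.

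For $0<\xi<\kappa^+$, fix a surjection $b_\xi:\kappa\to\xi$, and let $f_\xi(\delta)$ be the order type of $b_\xi[\delta]$. Put $f_0=0$. For inaccessible $\delta$ in a club, the restriction $\varphi|_\delta$ is obtained recursively by restricting parameters to $V_\delta$ and keeping, at each limit level $\lambda$, the components indexed by $b_\lambda[\delta]$. It has complexity $f_\xi(\delta)$ when $\varphi$ has complexity $\xi$. Put $\varphi|_\kappa=\varphi$.

Let $\widehat\Pi^1_\xi$ consist of the sets $X$ such that some true $\Pi^1_\xi$ sentence has no true restriction at a member of $X$. These are normal, possibly improper, ideals [C2; CH, §2.4].

**Proposition 14.** *$\Pi^1_\beta=\widehat\Pi^1_\beta$ for all $\beta<\kappa^+$.*

*Proof.* We use induction on $\beta$. The finite case holds by definition. Let $\lambda<\kappa^+$ be a limit.

The ideal $\widehat\Pi^1_\lambda$ is normal and contains the earlier ideals, so it contains $\Pi^1_\lambda$. Conversely, on the inaccessibles in a club, the failure set of $\bigwedge_\zeta\varphi_\zeta$ is the diagonal union of the failure sets of the sentences $\varphi_{b_\lambda(i)}$. So $\widehat\Pi^1_\lambda=\Pi^1_\lambda$.

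For the levels $\lambda+n$ with $n\ge1$, we prove three claims. Say that a basic formula with parameters *matches* a $\Sigma^1_\lambda$ formula $\tau$ if its interpretation at $(\delta,f_\lambda(\delta))$ agrees with $\tau|_\delta$, both for $\delta=\kappa$ and for all inaccessible $\delta$ in a club.

*(i) We can choose $c_\lambda$ so that $|c_\lambda|_\delta=f_\lambda(\delta)$ whenever the latter is a limit ordinal.* This covers $\kappa$ and all inaccessible $\delta$ in a club.

Let $i<^*j$ mean $b_\lambda(i)<b_\lambda(j)$. Let $\Phi$ be the induction, with parameter $<^*$, in which $\{j\}$ enters once $\{i\}$ has entered for all $i<^*j$. At $\delta$ this takes exactly $f_\lambda(\delta)$ stages. Let $c_\lambda$ be the node for $\Phi$ and the formula "$\forall j\,R(\{j\})$", where $j$ ranges over ordinals. If $f_\lambda(\delta)$ is a limit, Lemma 2 shows that all children of $c_\lambda{\restriction}\delta$ have rank below $f_\lambda(\delta)$, while the node itself does not. So its rank is $f_\lambda(\delta)$.

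*(ii) Every basic formula matches some $\Sigma^1_\lambda$ formula.*

By Lemma 2 it suffices to treat $w$. We can write $W(p,R)$ as
$$\exists Y\,\forall Z\,\big(\chi_0(p,Y)\wedge(\chi_1(p,Y,Z)\to R(Z))\big)$$
with $\chi_0,\chi_1$ first-order. Here $\chi_0$ says that $p$ is universal, or that $p$ is existential and $Y\lhd p$. The formula $\chi_1$ says $Z\lhd p$ in the first case and $Z=Y$ in the second.

Let $\tau_0$ be false, let $\tau_{\xi+1}(p)=W(p,\tau_\xi)$, and take disjunctions at limits. First-order conjuncts and disjuncts can be moved inside quantifiers and infinitary connectives. So $\tau_\xi$ is $\Sigma^1_{2\cdot\xi}$, after padding the disjunctions with false formulas at odd places. By induction on $\xi$, using diagonal intersections at limits, $\tau_\xi|_\delta$ defines $W^\delta_{f_\xi(\delta)}$ at $\kappa$ and at all inaccessible $\delta$ in a club. Thus $w$ matches $\tau_\lambda$.

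*(iii) Every $\Sigma^1_\lambda$ formula $\tau$ is matched by a basic formula.*

Code the syntax tree of $\tau$, with its parameters, by a set $A\subseteq V_\kappa$. Use finite sequences from $\kappa$ as vertices, and enumerate the components at each limit level $\eta$ by $b_\eta$. Then $A{\restriction}\delta$ codes $\tau|_\delta$ for all inaccessible $\delta$ in a club.

First-order truth in $V_\delta$ is uniformly $\mathcal L$-definable. So Tarski's truth clauses for the coded tree form an induction with parameter $A$. A true instance of a subformula of complexity $\zeta$ enters by stage $\zeta+1$, and a false instance never enters. Hence $\tau$ is matched by the basic formula saying that some disjunct at the root has entered.

Now use the node $c_\lambda$ from (i). By (ii), (iii) and Lemma 5(b), the true $\Pi_n$ sentences at level $\lambda$ and the true $\Pi^1_{\lambda+n}$ sentences give the same failure sets, up to nonstationary sets and subsets of $\kappa\setminus D$. Both ideals contain all such sets. Lemma 5(a) therefore gives $\Pi^1_{\lambda+n}=\widehat\Pi^1_{\lambda+n}$. ∎
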